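# When, and by how much, the Griesmer bound fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear codes of dimension $k$ over $\mathbb F_q$ attain the Griesmer bound for every sufficiently large minimum distance $d$. We determine asymptotically how large $d$ must be. The last distance at which the bound is not attained is $(1+o(1))\sqrt{2(q-1)k}\,q^{k-1}$ as $k/q\to\infty$. The main tool is a new extension theorem for Griesmer codes. We also show that, for fixed $q$, the largest gap between the optimal length and the Griesmer bound has order exactly $q^{k/3}$. The previous upper bound was $O(q^{k/2})$.

## 1. Introduction

Let $q$ be a power of a prime $p$. Let $n_q(k,d)$ be the least length of a $k$-dimensional linear code over $\mathbb F_q$ with minimum distance at least $d$. The Griesmer bound [5, 17] states that

$$n_q(k,d)\ \ge\ g(k,d):=\sum_{i=0}^{k-1}\lceil d/q^i\rceil .$$

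A code attaining it is a *Griesmer code*. Equality holds for all sufficiently large $d$, by Solomon and Stiffler [17] and Baumert and McEliece [2]. Two quantities describe the remaining distances:

$$D_{q,k}=\max\{d: n_q(k,d)>g(k,d)\},\qquad t_q(k)=\max_d\big(n_q(k,d)-g(k,d)\big).$$

We put $D_{q,k}=0$ if the bound is always attained.

### Previous results

**The threshold $D_{q,k}$.** The construction of Belov, Logachev and Sandimirov [3] (see [7] for general $q$) gives $D_{q,k}<\sqrt{2(q-1)k}\,q^{k-1}$.

For large fields, Maruta [13] proved that $D_{q,k}=(k-2)q^{k-1}-(k-1)q^{k-2}$. His result covers $q\ge k$ for $k=3,4,5$, and $q\ge 2k-3$ for $k\ge6$. Klein and Metsch [10] extended this nonexistence theorem to further distances.

For $q<k$ the problem is open apart from small cases. Kawabata and Maruta [9] conjecture a value for $D_{3,k}$ and verify it for $k\le9$. For $q=2$, Helleseth [6] classified the Griesmer codes for which $-d \bmod 2^{k-1}$ has no two adjacent nonzero binary digits. Such distances can be exceptional only up to about $\sqrt k\,2^{k-1}$, a factor $\sqrt2$ below the upper bound. For fixed $q\geq 3$ I know of no earlier lower bound of the right order.

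**The maximal gap $t_q(k)$.** Landjev and Rousseva [12] studied the growth of this function. They proved that $t_q(k)\to\infty$ as $k\to\infty$, and that $t_q(k)\le 2\frac{q^{k/2}-1}{q-1}-(k+q-1)$ for even $k$. Hence $t_q(k)=O(q^{k/2})$.

### New results

**Theorem 1.** *For every prime power $q$ and every $k\ge128(q-1)$,*

$$1-3\Big(\frac{q-1}{2k}\Big)^{1/4}\ <\ \frac{D_{q,k}}{\sqrt{2(q-1)k}\;q^{k-1}}\ <\ 1 .$$

The lower bound is the new part. It shows that no construction improves asymptotically on the classical threshold. It rests on the following extension theorem.

**Theorem 2.** *Let $2\le e\le k-1$ and $0\le b\le q^{e-2}$, and suppose that $q^e\mid d+b$. Then every $[g(k,d),k,d]_q$ code can be extended, by adding coordinates, to a $[g(k,d+b),k,d+b]_q$ code all of whose weights are divisible by $q^{e-1}$.*

We also determine the order of the maximal gap.

**Theorem 3.** *For every prime power $q$ and every $k\ge3$,*

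$$\frac{2\,q^{k/3}}{5(q-1)}-(k-1)\ \le\ t_q(k)\ \le\ 38\,q^{\lceil k/3\rceil}.$$

*In particular, $t_q(k)=\Theta(q^{k/3})$ for fixed $q$. For fixed $k\ge4$, $t_q(k)$ grows at least like a positive power of $q$.*

The exact value of $D_{q,k}$, and with it the exact conjecture of [9], remains open.

### Method

The starting point is Kurz's treatment of additive codes [11]. Following Solomon and Stiffler, he writes a code as $\sigma$ copies of the whole projective space minus a correction. He assembles the correction from pieces indexed by the digits of the distance. Adding copies of the whole space leaves the surplus over the Griesmer bound unchanged, so a large $\sigma$ absorbs any overlaps between the pieces.

For Theorem 1 we run this argument backwards. By Theorem 2, the correction of *every* Griesmer code splits into pieces, one for each block of digits. A Chevalley–Warning argument then forces the pieces to overlap, so $\sigma$ must be large. For Theorem 3 we run the argument forwards. The pieces there come from codes over extension fields, through the concatenation with a simplex code that is also used in [11].

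The case $b=0$ of Theorem 2 is a weak form of Ward's divisibility conjecture [19], recently proved by Deng and Zhang [4] and by G. Zhang [20]. We use a device from [19] and [4]: each point of maximal multiplicity gives a linear factor of certain symmetric functions of the coordinates. For $b>0$ these functions do not all vanish. The new step is to recover the missing coordinates from them, using a lemma of Serre [15].

## 2. Notation and the classical construction

Put $[j]=(q^j-1)/(q-1)$ and $V=\mathbb F_q^k$. A *point* is a one-dimensional subspace $P=\langle \ell_P\rangle$ of the space $V^*$ of linear forms on $V$. For an integer-valued function $\nu$ on the points, define its size and its weights by

$$|\nu|=\sum_P\nu(P),\qquad w_\nu(x)=\sum_{P:\ \ell_P(x)\ne0}\nu(P)\quad(x\in V).$$

If $\nu\ge0$, we call it a *multiset*. The constant function $\sigma$ has size $\sigma[k]$, and weight $\sigma q^{k-1}$ at every $x\neq0$.

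A code without zero coordinates corresponds to the multiset of its coordinate forms. We call a multiset $m$ *$(k,d)$-Griesmer* if $|m|=g(k,d)$ and $w_m(x)\ge d$ for all $x\ne0$. Its minimum distance is then exactly $d$, because $g$ is strictly increasing in $d$.

For an integer $b\ge0$, let $s(b)$ be its base-$q$ digit sum, and let $N(b)=\sum_{i\ge0}\lfloor b/q^i\rfloor$. Then

$$(q-1)N(b)=qb-s(b).\tag{1}$$

If $e\le k-1$, $0\le b<q^e$ and $q^e\mid d+b$, then

$$g(k,d+b)=g(k,d)+N(b).\tag{2}$$

Indeed, the $i$-th terms of the two Griesmer sums differ by $\lfloor b/q^i\rfloor$ for $i\le e$, and they agree for $i>e$.

**Lemma 4** (cf. [19]). *Let $k\ge2$, let $m$ be $(k,d)$-Griesmer, and put $\sigma=\lceil d/q^{k-1}\rceil$. Call $P$ an* endpoint *if $m(P)=\sigma$.*

1. *We have $m(P)\le\sigma$ for all $P$.*
2. *If $P$ is an endpoint, the forms of $m$ outside $P$, restricted to $\ker\ell_P$, form a $(k-1,d)$-Griesmer multiset.*
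3. *There are at least $g\big(k,\,d-(\sigma-1)q^{k-1}\big)$ endpoints.*

*Proof.* Restriction to $\ker\ell_P$ gives a code of length $g(k,d)-m(P)$, dimension $k-1$ and distance at least $d$. Since $g(k-1,d)=g(k,d)-\sigma$, the Griesmer bound gives the first two statements. By the first, the number of endpoints is at least $|m|-(\sigma-1)[k]$, which is the number in the third. ∎

For completeness we recall the known construction [3, 7].

**Proof of the upper bound in Theorem 1.** Write $d=\sigma q^{k-1}-a$, where $a=\sum_{c=1}^{k-1}\varepsilon_cq^{k-1-c}$ and $0\le\varepsilon_c\le q-1$. Identify $V^*$ with the space of univariate polynomials of degree less than $k$. For each $c$ choose $\varepsilon_c$ distinct monic irreducible polynomials of degree $c$. This is possible because there are at least $(q^c-q^{c-1})/c\ge q-1$ of them.

The multiples of a chosen polynomial of degree $c$ form a subspace with $[k-c]$ points, whose weights are at most $q^{k-1-c}$. Let $\mu$ be the sum of the indicator functions of these subspaces. Then $|\mu|=N(a)$ and $w_\mu\le a$. By (2), $\sigma-\mu$ is $(k,d)$-Griesmer provided that $\sigma\ge\max\mu$.

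If a point lies in $j$ of the subspaces, the corresponding degrees sum to at most $k-1$. The $i$-th smallest of them is at least $i/(q-1)$. Hence $j(j+1)\le2(q-1)(k-1)$. So the Griesmer bound can fail to be attained only if $d/q^{k-1}\le\sigma<\sqrt{2(q-1)k}$. ∎

## 3. The extension theorem

The following lemma is essentially due to Serre [15].

**Lemma 5.** *Let $0\ne F\in\mathbb F_q[z_1,\dots,z_r]$. Suppose that $F$ divides $F(z_1+\theta z_1^q,\dots,z_r+\theta z_r^q)$ in $\mathbb F_q[z_1,\dots,z_r,\theta]$. Then $F$ is a constant times a product of linear forms over $\mathbb F_q$.*

*Proof.* Let $K$ be the algebraic closure of $\mathbb F_q$, and let $Z\subsetneq K^r$ be the zero set of $F$. By hypothesis, $Z$ is stable under coordinatewise application of $X+\theta X^q$, for every $\theta\in K$.

Every polynomial $A=X+a_1X^q+\dots+a_jX^{q^j}$ over $K$ is a composition of such polynomials. To see this, let $j\ge1$ and $a_j\neq0$. Choose a root $\xi\ne0$ of $A$ and put $\theta=-\xi^{1-q}$. Right division of $q$-linearized polynomials gives
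$$A=A_1\circ(X+\theta X^q)+cX.$$
Evaluation at $\xi$ shows that $c=0$. Thus $A_1$ has the same form as $A$ and smaller degree, and induction applies.

Let $z\in Z$, and let $W$ be the $K$-span of the vectors $(z_1^{q^i},\dots,z_r^{q^i})$ for $i\ge1$. We have shown that $z+W\subseteq Z$. The coordinates of $z$ lie in a finite field, so $z\in W$, and therefore $W\subseteq Z$.

Thus $W$ is a proper subspace stable under the Frobenius map. Its reduced echelon basis is fixed by that map, so $W$ lies in a hyperplane defined over $\mathbb F_q$. Hence $Z$ is covered by such hyperplanes. By the Nullstellensatz, $F$ divides a power of the product of all nonzero linear forms over $\mathbb F_q$. Unique factorization completes the proof. ∎

**Proof of Theorem 2.** Let $m$ be $(k,d)$-Griesmer. Put $u=N(b)$ and $\Delta=q^{e-1}$. Since $b\le q^{e-2}$, we have $u\le[e-1]$, and so

$$(q-1)u<\Delta.\tag{3}$$

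Regard linear forms as elements of $R=\mathbb F_q[x_1,\dots,x_k]$. For an integer-valued function $\nu$ on the points, define

$$\Phi_\nu(T)=\prod_P\big(1-\ell_P^{\,q-1}T\big)^{\nu(P)}\in R[[T]].$$

This does not depend on the choice of the representatives $\ell_P$.

**Claim.** *There is a multiset $\nu$ with $|\nu|=u$ and $\Phi_{-m}\equiv\Phi_\nu \pmod{T^\Delta}$.*

We prove this by induction on $k\ge e+1$, with $d$, $b$ and $e$ fixed.

*The case $k=e+1$.* Here $d+b=\sigma q^{k-1}$ with $\sigma=\lceil d/q^{k-1}\rceil$. Put $\nu=\sigma-m$. By Lemma 4 and (2), this is a multiset of size $u$. The polynomial

$$\prod_{y\in V^*}(X-y)=X\prod_P\big(X^{q-1}-\ell_P^{\,q-1}\big)$$

is $q$-linearized, because its roots form an $\mathbb F_q$-space. So it has no term of degree strictly between $q^{k-1}$ and $q^k$ in $X$. Equivalently, $\prod_P(1-\ell_P^{\,q-1}T)\equiv1\pmod{T^{q^{k-1}}}$. Raising this to the power $\sigma$ gives $\Phi_{m+\nu}\equiv1\pmod{T^\Delta}$, as required.

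*The inductive step.* Let $k>e+1$ and $\sigma=\lceil d/q^{k-1}\rceil$. The number $d-(\sigma-1)q^{k-1}$ is positive and congruent to $-b$ modulo $q^e$. By Lemma 4 and (2), the number of endpoints is therefore at least

$$g(e+1,q^e-b)=[e+1]-u\ \ge\ q^e.\tag{4}$$

Write $\Phi_{-m}=\sum_j h_jT^j$, where $h_j\in R$ is homogeneous of degree $(q-1)j$. Let $P$ be an endpoint. The ring $R/(\ell_P)$ is the polynomial ring of $\ker\ell_P$. Reduction modulo $\ell_P$ sends $\Phi_{-m}$ to the corresponding series of the restricted multiset in Lemma 4. By induction there are nonzero linear forms $\bar y_1,\dots,\bar y_u$ on $\ker\ell_P$ with

$$\sum_{j<\Delta}h_jT^j=\prod_{i=1}^u\big(1-\bar y_i^{\,q-1}T\big)\quad\text{in }(R/(\ell_P))[T].\tag{5}$$

For $u<j<\Delta$, it follows that $\ell_P$ divides $h_j$ for every endpoint $P$. Since $(q-1)j<q^e$, (4) forces $h_j=0$.

The remaining coefficients define

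$$F(X,x)=\sum_{j=0}^u h_j(x)\,X^{(q-1)(u-j)}.$$

This polynomial is homogeneous of degree $(q-1)u$ and monic in $X$. We show that it satisfies the hypothesis of Lemma 5. Put

$$G=F(X+\theta X^q,\ x_1+\theta x_1^q,\dots,x_k+\theta x_k^q),$$

and let $B$ be the remainder of $G$ on division by $F$ with respect to $X$. As $F$ is homogeneous, the division does not increase the total degree in $(X,x)$. By (3), the degree of $B$ in these variables is at most $q(q-1)u<q^e$.

Fix an endpoint $P$. By (5), $F$ is congruent modulo $\ell_P$ to a product of linear forms in $(X,x)$ over $\mathbb F_q$. The substitution defining $G$ sends every such linear form $z$, including $\ell_P$, to $z(1+\theta z^{q-1})$. Hence $F$ divides $G$ modulo $\ell_P$. By uniqueness of division by a monic polynomial, $\ell_P$ divides $B$. This holds for at least $q^e$ pairwise nonproportional forms $\ell_P$, so $B=0$.

Lemma 5 now gives $F=\prod_i(X-y_i)$ with $y_i\in V^*$. No $y_i$ is zero, since $h_u\ne0$ by (5). As $F$ is a polynomial in $X^{q-1}$, the multiset of the $y_i$ is invariant under multiplication by $\mathbb F_q^*$. Therefore

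$$F=\prod_P\big(X^{q-1}-\ell_P^{\,q-1}\big)^{\nu(P)}$$

for a multiset $\nu$ of size $u$. This says that $\sum_{j\le u}h_jT^j=\Phi_\nu$, which proves the Claim.

Finally, evaluate the congruence $\Phi_{m+\nu}\equiv1$ at a vector $x\in V\setminus\{0\}$. With $w=w_{m+\nu}(x)\ge d$, we obtain
$$(1-T)^w\equiv1\pmod{T^\Delta}\quad\text{in }\mathbb F_q[T].$$
If $w=p^iw'$ with $p\nmid w'$, then $(1-T)^w=1-w'T^{p^i}+\cdots$. Hence $\Delta\mid w$. Since $b<\Delta$, the least multiple of $\Delta$ that is at least $d$ is $d+b$. So $w\ge d+b$. By (2), $|m+\nu|=g(k,d+b)$. ∎

## 4. The lower bound for the threshold

Subspaces whose codimensions sum to less than $k$ have a common point. The next lemma is a version of this fact that uses only sizes and divisibility. Its proof is in the spirit of the Chevalley–Warning theorem and of Ward's bound for divisible codes [18].

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$.

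**Lemma 6.** *For $1\le i\le r$, let $\nu_i$ be a multiset of size $N(b_i)$, and let $1\le c_i\le k$. Suppose that $q^{k-c_i}$ divides $b_i$ and all weights of $\nu_i$. If $\sum_i c_i\,s(b_i)<k$, then there is a point $P$ with $\nu_i(P)\ge s(b_i)$ for all $i$.*

*Proof.* Put $s_i=s(b_i)$. Regard $\nu_i$ as a function on $V^*$ by setting $\nu_i(y)=\nu_i(\langle y\rangle)$ for $y\ne0$, and $\nu_i(0)=s_i$. By (1), for every $x\in V$,

$$\sum_{y\in V^*}\nu_i(y)\psi(y(x))=s_i+(q-1)|\nu_i|-q\,w_{\nu_i}(x)=q\big(b_i-w_{\nu_i}(x)\big).$$

Let $\mathcal A$ be the ring of integer combinations of additive characters of $V^*$. Fourier inversion and the divisibility hypothesis show that $q^{c_i-1}\nu_i\in\mathcal A$. Hence $\mathcal A$ contains

$$\prod_{i=1}^r\prod_{j=0}^{s_i-1}q^{c_i-1}(\nu_i-j)=\prod_{i=1}^r q^{(c_i-1)s_i}\,s_i!\binom{\nu_i}{s_i}.$$

The sum over $V^*$ of any element of $\mathcal A$ is an integer multiple of $q^k$. Let $v$ be the $p$-adic valuation normalized by $v(q)=1$, so that $v(s_i!)\le s_i$. The integer

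$$S=\sum_{y\in V^*}\prod_{i=1}^r\binom{\nu_i(y)}{s_i}$$

therefore satisfies $v(S)\ge k-\sum_i c_is_i>0$.

The term $y=0$ equals $1$, so the term of some $y\ne0$ is nonzero. The numbers $\nu_i(y)$ are nonnegative integers, so $\nu_i(y)\ge s_i$ for all $i$. ∎

We apply this to distances $\sigma q^{k-1}-a$, where the digits of $a$ form runs of the digit $q-1$ separated by pairs of zeros.

**Proposition 7.** *Let $L\ge3$ and $r\ge1$ be integers with*

$$(q-1)\,L(L-2)\,\frac{r(r+1)}2<k.\tag{6}$$

*For $1\le i\le r$, put $b_i=q^{k-1-(i-1)L}-q^{k+1-iL}$. If $1\le\sigma<(q-1)(L-2)r$, then there is no Griesmer code of dimension $k$ and distance $\sigma q^{k-1}-(b_1+\dots+b_r)$.*

*Proof.* For $1\le i\le r$ put
$$e_i=k+1-iL,\qquad d_i=\sigma q^{k-1}-(b_1+\dots+b_i).$$
Condition (6) implies $k>rL$, so $2\le e_i\le k-1$. We have

$$s(b_i)=(q-1)(L-2),\qquad q^{e_i}\mid b_i,\qquad q^{e_i}\mid d_i,\qquad \lceil d_i/q^{k-1}\rceil=\sigma,$$

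and $b_{i+1}<q^{e_i-2}$ for $i<r$.

Suppose that $m_r$ is $(k,d_r)$-Griesmer. By Theorem 2 with $b=0$, its weights are divisible by $q^{e_r-1}$.

For $i=r-1,\dots,1$ in turn, apply Theorem 2 to $m_{i+1}$ with $e=e_i$ and $b=b_{i+1}$. This gives a $(k,d_i)$-Griesmer multiset $m_i\ge m_{i+1}$ whose weights are divisible by $q^{e_i-1}=q^{k-iL}$. Let $m_0$ be the constant function $\sigma$. By Lemma 4, $m_0\ge m_1$.

The differences $\nu_i=m_{i-1}-m_i$ are multisets, and $|\nu_i|=N(b_i)$ by (2). The weights of $\nu_i$ are divisible by $q^{k-iL}$. By (6), Lemma 6 applies with $c_i=iL$. At the point $P$ that it provides,

$$\sigma\ \ge\ m_0(P)-m_r(P)=\sum_{i=1}^r\nu_i(P)\ \ge\ (q-1)(L-2)r .$$

This contradicts the assumption on $\sigma$. ∎

**Proof of the lower bound in Theorem 1.** Put $M=\sqrt{2k/(q-1)}$, so that $M\ge16$. Choose

$$j=\lceil\sqrt M\,\rceil,\qquad L=j+1,\qquad r=\lfloor M/j-\tfrac12\rfloor .$$

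Then $L\ge3$ and $r\ge1$. Condition (6) holds because $L(L-2)\,r(r+1)<j^2(r+\frac12)^2\le M^2$. Moreover,

$$(L-2)r>(j-1)\Big(\frac Mj-\frac32\Big)=M-\frac Mj-\frac32(j-1)\ \ge\ M-\frac52\sqrt M\ \ge\ 6 .$$

Apply Proposition 7 with $\sigma=(q-1)(L-2)r-1$. The excluded distance exceeds $(\sigma-1)q^{k-1}$. Since $2\le\frac12\sqrt M$,

$$\frac{D_{q,k}}{q^{k-1}}>(q-1)\Big(M-\frac52\sqrt M\Big)-2\ \ge\ (q-1)M\Big(1-\frac3{\sqrt M}\Big).$$

As $(q-1)M=\sqrt{2(q-1)k}$, this is the stated bound. ∎

## 5. The maximal gap

Replacing $d$ by $d+q^{k-1}$ increases $g(k,d)$ by exactly $[k]$. It increases $n_q(k,d)$ by at most $[k]$, since we may add a copy of the whole space. So the maximum defining $t_q(k)$ is attained at some $d\le q^{k-1}$.

Define

$$\lambda(k,d)=(q-1)\,n_q(k,d)-qd,\qquad \lambda(k,0)=0 .$$

For $d=q^{k-1}-a$ with $0\le a<q^{k-1}$, equations (1) and (2) give

$$n_q(k,d)-g(k,d)=\frac{\lambda(k,d)+1-s(a)}{q-1},\qquad 0\le s(a)\le(q-1)(k-1).\tag{7}$$

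### Proof of the lower bound in Theorem 3

We use a third-moment argument of the kind known for second eigenvalues of dense regular graphs [1, 8, 14].

Let $1\le d\le q^{k-1}$, and put $\rho=d/q^{k-1}$ and $\lambda=\lambda(k,d)$. Let $m$ be the multiset of a code of optimal length $n=n_q(k,d)$. Define $f(0)=0$ and $f(x)=w_m(x)-d$ for $x\ne0$, so that $f\ge0$. Put

$$\varphi(y)=q^{1-k}\sum_{x\in V}f(x)\psi(y(x)).$$

Orthogonality of characters gives

$$\varphi(y)=\rho-m(\langle y\rangle)\quad(y\ne0),\qquad \varphi(0)=(q-1)n-\rho(q^k-1)=\lambda+\rho .$$

Since $f\ge0$, we have $\varphi(0)\ge0$ and

$$\sum_y\varphi(y)^3=q^{3-2k}\sum_{x+x'+x''=0}f(x)f(x')f(x'')\ge0 .$$

For every integer $z\ge0$ we have $z(z-1)(z+1-3\rho)\ge0$. Equivalently,
$$(z-\rho)^3\ge(1-3\rho+3\rho^2)z-\rho^3.$$
The coefficient of $z$ is positive, and $\sum_{y\neq0}m(\langle y\rangle)=(q-1)n\ge\rho(q^k-1)$. Therefore

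$$(\lambda+\rho)^3\ \ge\ \sum_{y\ne0}\big(m(\langle y\rangle)-\rho\big)^3\ \ge\ (q^k-1)\,\rho(1-\rho)(1-2\rho).\tag{8}$$

Take $d=\lfloor q^{k-1}/4\rfloor$. Then $\frac18\le\rho\le\frac14$, and on this interval $\rho(1-\rho)(1-2\rho)\ge\frac{21}{256}$. Also $q^k-1\ge\frac78q^k$. Hence $\lambda+1\ge\lambda+\rho\ge\frac25q^{k/3}$, and (7) gives the lower bound. ∎

### Proof of the upper bound in Theorem 3

The standard operations on codes give the following inequalities.

- **(a)** Juxtaposition: $\lambda(k,d+d')\le\lambda(k,d)+\lambda(k,d')$.
- **(b)** Subcodes: $\lambda(k-1,d)\le\lambda(k,d)$.
- **(c)** Puncturing: $\lambda(k,d)\le\lambda(k,d+1)+1$ for $d\ge1$.
- **(d)** Residual codes: $n_q(k-1,d)\le n_q(k,qd)-qd$, and so $\lambda(k-1,d)\le\lambda(k,qd)$.
- **(e)** Concatenation with the $q$-ary simplex code of dimension $u$: if $Q=q^u$ and an $[n,K,\delta]_Q$ code exists, then $\lambda(Ku,\,\delta Q/q)\le(Q-1)n-Q\delta$.

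Put $\kappa=\lceil k/3\rceil$ and $H=q^\kappa$.

*Large pieces.* For $Q=q^u$, an elliptic quadric in $\mathrm{PG}(3,Q)$ gives a $[Q^2+1,4,Q^2-Q]_Q$ code. By (e),

$$\lambda\big(4u,\ q^{3u-1}-q^{2u-1}\big)\le q^u-1.\tag{9}$$

Binary codes with these parameters go back to Sidelnikov [16].

For $2\kappa-1\le j\le k-2$, put

$$u_j=\max\big\{\lceil (j+1)/3\rceil,\ k-1-j\big\},\qquad \delta_j=q^j-q^{j-u_j}.$$

Then $1\le u_j\le\kappa\le j$ and $q^j/2\le\delta_j<q^j$.

Start from (9) with $u=u_j$, and apply (d) exactly $3u_j-1-j$ times. This number lies between $0$ and $2u_j-1$, so the distance stays integral. We reach distance $\delta_j$ in dimension $u_j+1+j\ge k$. By (b),

$$\lambda(k,\delta_j)<q^{u_j}.$$

Each exponent occurs at most three times as $\lceil (j+1)/3\rceil$ and at most once as $k-1-j$. Hence

$$\sum_j q^{u_j}\le4\sum_{i=1}^{\kappa}q^i<8H .$$

*Small pieces.* For $1\le\delta\le H-1$ there is a (possibly extended) Reed–Solomon code with parameters $[\delta+2,3,\delta]_H$. By (e) and (b), $\lambda(k,\delta H/q)<2H$. By (a), $\lambda(k,\delta H/q)<4H$ for all $1\le\delta\le H$. Rounding up to a multiple of $H/q$ and using (c), we obtain

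$$\lambda(k,d')\le5H\qquad(0\le d'\le q^{2\kappa-1}).$$

*Assembly.* Let $d\le q^{k-1}$. For $j=k-2$ down to $2\kappa-1$, subtract $\delta_j$ from the current remainder as often as possible. Before step $j$ the remainder is at most $q^{j+1}$, so at most $2q$ copies of $\delta_j$ are used. The final remainder is at most $q^{2\kappa-1}$, also when the range of $j$ is empty. By (a),

$$\lambda(k,d)\le2q\cdot8H+5H .$$

Now (7) gives $t_q(k)\le(16q+6)H/(q-1)\le38H$. ∎

The maximal order is attained on a positive proportion of the distances up to $q^{k-1}$. Indeed, fix $q$ and $\varepsilon>0$. By (7), (8) and Theorem 3, as $k\to\infty$,
$$n_q(k,d)=g(k,d)+\Theta(q^{k/3})$$
uniformly for $\varepsilon\le d/q^{k-1}\le\frac12-\varepsilon$.
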